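# All-Order Asymptotics for First-Order Algorithms Through Non-Gaussian Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical Mean Field Theory (DMFT) gives the limits of empirical averages along a General First Order Method driven by an $N\times d$ random matrix. Dandi, Gamarnik, Pernice and Zdeborová proved convergence in probability for Lipschitz nonlinearities. We obtain the complete asymptotic expansion around this limit when the entries are i.i.d. with a smooth density. The mean of every empirical average has an expansion to all orders in $N^{-1/2}$, and its fluctuations have an Edgeworth expansion to all orders. The nonlinearities and observables need only be measurable with polynomial growth, and no added noise or non-degeneracy condition is required. The main tool is a substitute for Gaussian conditioning: given the past, the next matrix–vector product follows an explicitly tilted Gaussian law, up to any polynomial error in total variation.

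**Keywords:** Dynamical Mean Field Theory, Finite-Size Corrections, Edgeworth Expansions.

## 1 Introduction

An algorithm that repeatedly multiplies by a large random matrix has a low-dimensional limit, described by DMFT. Gradient Descent and Approximate Message Passing (AMP) are the standard examples, and both are General First Order Methods (GFOM) [CMW20]. A limit theorem does not say how a run in dimension $N$ differs from the limit, on average or in distribution. In physics, such corrections are computed by expanding a path integral around its saddle point [BP23].

Our starting point is [DGPZ26, Theorem 1.3], which proves the DMFT limit, without a rate, for subgaussian matrices and Lipschitz nonlinearities. Related work goes further in three directions.

- *Hypotheses.* The limit holds for Gaussian matrices with measurable nonlinearities [Yan20], for non-Gaussian matrices with smooth ones [GY22], and for AMP under a fourth-moment condition [DK26].
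- *Rates.* For $C^3$ nonlinearities, Han [Han24] proves universality at rate $N^{-1/2}$ and convergence to DMFT at rate $N^{-1/c^T}$, up to logarithms. For Gaussian matrices and Lipschitz nonlinearities, Reeves [Ree25] gives a coupling with error $N^{-1/2}$ per coordinate.
- *Fluctuations.* Wen et al. [WBG+26] prove a central limit theorem for a class of Gaussian tensor programs with sufficiently differentiable nonlinearities. Celli [Cel26] proves Edgeworth expansions for the outputs of random feedforward networks.

This paper gives expansions to every order for GFOM with non-Gaussian matrices and with nonlinearities that may be discontinuous. Arguments that differentiate the orbit, such as the cavity method of [DGPZ26], are unavailable in this generality. Gaussian conditioning [Bol14, BM11] needs no derivatives, but the independence behind it characterizes Gaussian entries [DK26]. We show that it has an approximate version of arbitrarily high accuracy for every smooth entry law.

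### 1.1 Proximal Gradient Descent for Classification Example

Let the labels be $\mathrm{sign}(X\theta+w)$ and let $\mathcal L$ be the logistic loss. Proximal gradient descent with an $\ell_1$ penalty is
$$v^t=\mathrm{soft}\big(v^{t-1}-\eta X^{\mathsf T}\partial_1\mathcal L(Xv^{t-1},\mathrm{sign}(X\theta+w))\big),$$
where $\mathrm{soft}$ is soft thresholding. Natural observables are the training loss, the fraction of misclassified samples, and the fraction of nonzero coordinates of $v^t$. The update is discontinuous in $X\theta$, and two of these observables are indicators. Our theorem expands the bias and the fluctuations of all three to every order.

### 1.2 General First Order Methods

**Definition 1.1.** Given $X\in\mathbb R^{N\times d}$, vectors $\theta,v^0\in\mathbb R^d$ and noise vectors $w^t,\tilde w^t$, put $b^*=X\theta$. For $t=1,\dots,T$, let
$$b^t=Xv^{t-1},\qquad u^t=F_t(b^*,b^1,\dots,b^t;w^1,\dots,w^t),$$
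$$h^t=X^{\mathsf T}u^t,\qquad v^t=G_t(h^1,\dots,h^t;v^0,\tilde w^1,\dots,\tilde w^t),$$
with $F_t,G_t$ acting coordinatewise.

We read this as $2T+1$ *steps*. Each step applies $X$ to a *right query* ($\theta$ or $v^{t-1}$), or $X^{\mathsf T}$ to a *left query* ($u^t$), and returns an *answer*.

The *history* $\mathfrak h_i$ of row $i$ consists of its inputs $(w_i^t)_{t\le T}$ and its entries of the answers received so far. The history of column $j$ is defined likewise, with inputs $\theta_j,v_j^0,(\tilde w_j^t)_{t\le T}$.

A function is *tame* if it is Borel and of polynomial growth. For a tame function $\varphi$ of row histories, or of column histories, set respectively
$$M(\varphi)=\frac1N\sum_{i\le N}\varphi(\mathfrak h_i),\qquad M(\varphi)=\frac1N\sum_{j\le d}\varphi(\mathfrak h_j).$$
These averages include the integrals against both empirical measures of [DGPZ26].

### 1.3 DMFT Equations

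Fix $\alpha=d/N$. We use a form of the equations that contains no derivatives. It builds an effective row history and an effective column history one step at a time, starting from the laws of the inputs.

Write $M_\infty(\varphi)=\mathbb E\varphi$ for the effective row and $M_\infty(\varphi)=\alpha\mathbb E\varphi$ for the effective column. Put $\langle A,A'\rangle=M_\infty(AA'^{\mathsf T})$.

Suppose the next query is a right query $v$. Let $V$ and $U$ list the earlier non-redundant right and left queries, and let $B$ and $H$ list their answers. Define
$$a=\langle V,V\rangle^{-1}\langle V,v\rangle,\quad v_\perp=v-a\cdot V,\quad a'=\langle U,U\rangle^{-1}\langle H,v_\perp\rangle,\quad \sigma^2=\langle v_\perp,v_\perp\rangle. \tag{1}$$
The effective row receives the answer
$$y=a\cdot B+a'\cdot U+\sigma\zeta, \tag{2}$$
where $\zeta$ is a fresh standard normal. The query is *redundant* if $\sigma=0$. The matrices inverted in (1) are therefore positive definite by construction. Left queries are treated symmetrically.

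**Remark 1.2.** This is the usual DMFT. Take Lipschitz nonlinearities and no redundant queries. Suppose inductively that $H$ is $\mathsf g\sim N(0,\langle U,U\rangle)$ plus a linear function of $V$, and that $B=\mathsf z+\alpha\mathbb E[\partial_{\mathsf g}V]U$ with $\mathsf z\sim N(0,\langle V,V\rangle)$. Gaussian integration by parts gives $a'=\alpha\mathbb E\,\partial_{\mathsf g}v_\perp$. Hence
$$y=(a\cdot\mathsf z+\sigma\zeta)+\alpha\mathbb E[\partial_{\mathsf g}v]\cdot U.$$
This is the recursion of [DGPZ26], with its covariances read as second-moment matrices of the queries.

### 1.4 Main Result

- **(A1)** $X=x/\sqrt N$, where the $x_{ij}$ are i.i.d. with mean $0$, variance $1$ and all moments finite. They have a fixed $C^\infty$ density $p$, and $p^{(k)}=\rho_kp$ with $\rho_k\in L^r(p)$ for all $k\ge1$ and $r<\infty$.
- **(A2)** The pairs $(\theta_j,v_j^0)$ are i.i.d. with a fixed law having all moments finite. The noise entries are standard normal. These inputs and $X$ are independent.
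- **(A3)** The functions $F_t,G_t$ are tame.

Assumption (A1) covers the Gaussian and logistic laws. It also covers any standardized variable $x_0+\sqrt s\,\zeta$ with $s>0$, where $x_0$ is independent of $\zeta$ and has all moments finite. Let $\kappa_k$ be the $k$th cumulant of $p$.

**Theorem 1.3.** Assume (A1)–(A3), and fix $T$ and $\alpha$. Let $\varphi$ be a finite list of tame functions of row or column histories, and put
$$Z=\sqrt N\,\big(M(\varphi)-M_\infty(\varphi)\big).$$
There are a Gaussian vector $Z_\infty\sim N(m,\Sigma)$ and polynomials $P_0=1,P_1,P_2,\dots$ such that
$$\mathbb Ef(Z)=\sum_{r=0}^RN^{-r/2}\,\mathbb E\big[(P_r(\nabla)f)(Z_\infty)\big]+O(N^{-(R+1)/2}) \tag{3}$$
for every $R$ and every smooth $f$ whose derivatives all have polynomial growth.

The matrix $\Sigma$ does not depend on $p$, and $m=\kappa_3m^\circ$ with $m^\circ$ independent of $p$. The coefficients of $P_r$ depend on $p$ only as polynomials in $\kappa_3,\dots,\kappa_{r+3}$.

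Taking $f$ linear gives the finite-size corrections to DMFT.

**Corollary 1.4.** For every tame $\varphi$ and every $R$,
$$\mathbb EM(\varphi)=M_\infty(\varphi)+\sum_{r=1}^Rc_rN^{-r/2}+O(N^{-(R+1)/2}).$$
Here $c_r$ is a polynomial in $\kappa_3,\dots,\kappa_{r+2}$, and $c_1$ is proportional to $\kappa_3$. In particular, the bias is $O(1/N)$ when $\kappa_3=0$.

For distribution functions, stop the orbit after a non-redundant step. Let $\varphi(\mathfrak h,y)$ be a real tame function on the side that received the last answer $y$, where $\mathfrak h$ is the earlier history. With $\mathfrak h$ effective and $\zeta,\zeta'$ independent standard normals, put
$$\Delta=\varphi(\mathfrak h,\zeta+\zeta')-2\varphi(\mathfrak h,\zeta)+\varphi(\mathfrak h,\zeta-\zeta').$$

**Theorem 1.5.** Assume (A1)–(A3), and let $\Phi$ be the distribution function of $Z_\infty$.

(a) If $\Delta$ is not almost surely zero, then $\Sigma>0$ and $\sup_t|\mathbb P(Z\le t)-\Phi(t)|=O(N^{-1/2})$.

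(b) Suppose that, with positive probability, the law of $\Delta$ given $\mathfrak h$ has a nonzero absolutely continuous part. Then for every $R$,
$$\sup_t\Big|\mathbb P(Z\le t)-\sum_{r=0}^RN^{-r/2}P_r(-\partial_t)\Phi(t)\Big|=O(N^{-(R+1)/2}).$$

In Section 1.1, provided the last query is non-redundant, (a) applies to the misclassification rate and (b) applies to the training loss.

**Remark 1.6 (Sharpness).** Take $T=0$, $\alpha=1$ and $\theta_j=1$.

- The $k$th cumulant of $b_i^*$ is $\kappa_kN^{1-k/2}$, so $\kappa_{r+2}$ does enter $c_r$.
- For symmetric $p$ and $\varphi=1\{b^*>0\}$, the variable $NM(\varphi)$ is binomial. So the rate in (a) is optimal, and (b) needs its extra hypothesis.
- Some regularity of the entries is necessary. For Rademacher entries, Stirling's formula gives
$$\mathbb E|b_i^*|=\sqrt{2/\pi}\,\Big(1-\frac{(-1)^N}{4N}+O(N^{-2})\Big),$$
so Corollary 1.4 fails even for a Lipschitz observable.

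**Remark 1.7.** For a fixed subgaussian entry law, the convergence in [DGPZ26, Theorem 1.3] follows from Theorem 1.3. Replace $x_{ij}$ by $\sqrt{1-s}\,x_{ij}+\sqrt s\,\zeta_{ij}$, which satisfies (A1) and has the same DMFT limit. With probability tending to one, this changes $X$ by $O(\sqrt s)$ in operator norm. Lipschitz averages along a Lipschitz orbit then change by $O(\sqrt s)$. Let $N\to\infty$ and then $s\to0$.

### 1.5 Notation

Put $\varepsilon=N^{-1/2}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-K})$ for every $K$. We write $A\prec A'$, or $A=O_\prec(A')$, if for every $\delta>0$ we have $|A|\le N^\delta A'$ w.o.p. Such bounds are uniform over row, column and entry indices.

The letters $e,e'$ denote matrix positions $(i,j)$. The orthogonal projection onto the columns of $U$ is $P_U$. Constants may depend on $T$ and on the order of expansion, and we do not track them.

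## 2 Proof Approach: Non-Gaussian Conditioning

### 2.1 Gaussian-Divisible Approximation

We regularize the entries and leave the nonlinearities untouched. The device is the reverse heat flow of [EPR+10].

**Proposition 2.1.** It suffices to prove Theorems 1.3 and 1.5 for
$$x=\tilde x+\sqrt s\,g,$$
where $s=s_N\in(0,1]$ satisfies $1/s\prec1$, the matrix $g$ is standard Gaussian, and $\tilde x$ is independent of $g$ with i.i.d. entries bounded by $1/s$. Each cumulant of $x_{ij}$ then differs from that of $p$ by $O(N^{-K})$ for every $K$.

We assume this form from now on.

### 2.2 Derivation of the Corrections

Consider step $n$, with a non-redundant right query $v$. The *past* is the collection of histories after $n-1$ steps. Now let $V,U,B,H$ denote the actual matrices of queries and answers. Define $\hat\vartheta=(\hat a,\hat a',\hat\sigma)$ by (1), with empirical averages in place of $M_\infty$.

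Decomposing $v$ along $V$, and the answer along $U$, gives
$$y=Xv=B\hat a+U\hat a'+\hat\sigma z,\qquad z=(I-P_U)x\hat v,\qquad \hat v=\frac{(I-P_V)v}{|(I-P_V)v|}. \tag{4}$$

**The Gaussian case.** If $x$ is Gaussian, the law of $z$ given the past is the standard Gaussian measure $\mathsf G$ on $U^\perp$. This gives (2) in the limit.

**General entries.** Put $V^+=(V,v)$ and define an orthogonal projection on matrices by
$$\Pi A=P_UA+AP_{V^+}-P_UAP_{V^+}.$$
The first $n$ steps reveal exactly $Y=\Pi x$. We have $Y=Y^-+z\hat v^{\mathsf T}$, where $Y^-$ is determined by the past.

Freeze $\Pi$, and let $q$ be the density of the projection of an independent copy of $x$. We will see that the conditional density of $z$ is proportional to $q(Y^-+z\hat v^{\mathsf T})$. The nonlinearities enter only through the frozen projection, so their smoothness plays no role.

The formal Edgeworth series for $q$ is $e^{-|Y|^2/2+\Gamma_1+\Gamma_2+\cdots}$, up to normalization. The polynomials $\Gamma_r$ are defined by the identity of formal power series
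$$\sum_{r\ge1}\tau^r\Gamma_r(Y)=\log\mathbb E_\eta\exp\Big(\sum_{k\ge3}\frac{\tau^{k-2}\kappa_k}{k!}\sum_e(Y_e+\mathrm i\eta_e)^k\Big),\qquad\eta\sim N(0,\Pi). \tag{5}$$
For example, $\Gamma_1=\frac{\kappa_3}6\sum_e(Y_e^3-3\Pi_{ee}Y_e)$.

The range of $\Pi$ has dimension of order $N$, so classical local limit theorems do not justify this series. Indeed, $\Gamma_1$ fluctuates at order one as $z$ varies. Corrections of this kind are familiar from the enumeration of matrices with prescribed row and column sums [BH12].

**The induction.** Say that $Z$ *has an expansion* if there are $m,\Sigma$ and polynomials $P_0=1,P_1,\dots$ with the following property. For every $R$ there is $\delta>0$ such that
$$\sup_{|u|\le N^\delta}\Big|\mathbb Ee^{\mathrm iu\cdot Z}-e^{\mathrm iu\cdot m-u\cdot\Sigma u/2}\sum_{r\le R}\varepsilon^rP_r(\mathrm iu)\Big|=o(\varepsilon^R). \tag{6}$$

**Theorem 2.2.** The following hold after each step $n\ge0$.

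1. For every finite list of tame functions of the histories, $Z\prec1$ and $Z$ has an expansion. Its coefficients depend on $p$ as in Theorem 1.3.
2. If a Borel set of histories is null for the effective process, then w.o.p. no row or column has its history in that set.

Part 2 removes any need for a non-degeneracy assumption. It is a version of the rank stability argument of [Yan20].

### 2.3 Key Technical Theorem: The Conditional Law of an Answer

**Theorem 2.3.** Suppose Theorem 2.2 holds up to step $n-1$, and query $n$ is non-redundant. Fix $R\ge1$ and a sufficiently small $\delta>0$. Put
$$\Gamma=\sum_{r\le R}\Gamma_r(Y^-+z\hat v^{\mathsf T}),\qquad \mathfrak B=\{z:\max_i|z_i|\le N^\delta\},\qquad d\mathsf G_\Gamma\propto1_{\mathfrak B}\,e^\Gamma\,d\mathsf G.$$
Then the law $\mu$ of $z$ given the past satisfies $d_{\rm TV}(\mu,\mathsf G_\Gamma)\prec\varepsilon^R$.

The proof approximates $\nabla\log q$ by solving an integration-by-parts recursion. A logarithmic Sobolev inequality then converts the gradient estimate into total variation. Since $\Gamma$ is a function of finitely many empirical averages, the next step of the induction reduces to a Fourier computation for independent variables.

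## A Remaining Proofs

The standard facts (B1)–(B4) are stated in Appendix B. We treat right queries only. Transposition gives the left queries, with different constants.

### A.1 Gaussian-Divisible Approximation: Proof of Proposition 2.1

Fix $K\ge1$ and put $p_s=\sum_{k<K}(-s/2)^kp^{(2k)}/k!$. Let $\mathcal H_s$ denote convolution with $N(0,s)$. The sum telescopes under differentiation:
$$\partial_s(\mathcal H_sp_s)=\frac{(-s/2)^{K-1}}{2(K-1)!}\,\mathcal H_sp^{(2K)}.$$
Hence $\|\mathcal H_sp_s-p\|_1=O(s^K)$.

By (A1), $p_s=(1+s\rho)p$, where $\rho$ is bounded in every $L^r(p)$ uniformly in $s\le1$. By the Markov and Cauchy–Schwarz inequalities, $|p_s|$ has mass $O(s^K)$ on $\{p_s<0\}\cup\{|t|>1/s\}$. Delete this set and normalize. The result is the density of a variable $\tilde x$ such that $\tilde x+\sqrt s\,\zeta$ is within $O(s^K)$ of $p$ in total variation.

Take $s=N^{-1/l}$ and $K=l^2+l$. For large $N$, the error is at most $N^{-l}$. Letting $l=l(N)\to\infty$ slowly enough gives $1/s\prec1$ and an error smaller than every power of $N$. By Cauchy–Schwarz, the moments and cumulants are equally close.

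The two matrices can now be coupled to coincide w.o.p. Every iterate is bounded by a polynomial in $N$ and in the largest absolute input or matrix entry. So each moment of $Z$ is at most a power of $N$, under either law. All the conclusions therefore transfer. ∎

### A.2 The Conditional Law: Proof of Theorem 2.3

Write $Z^-$ for a finite list of fluctuations $\sqrt N(M-M_\infty)$ of tame functions of the past. The list may be enlarged as needed.

Call a past-measurable variable $A$ *regular* if, for every $R$,
$$A=\sum_{r\le R}\varepsilon^rA_r(Z^-)+O_\prec(\varepsilon^{R+1}).$$
Here the $A_r$ are polynomials independent of $p$, the limit $A_0$ is constant, and $A_1$ is linear.

Past averages are regular because $Z^-\prec1$. By Taylor's theorem, so is any function of regular variables that is smooth near their limits. In particular, $\hat\vartheta$ and the inverses of
$$G_U=U^{\mathsf T}U/N,\qquad G_V=V^{+\mathsf T}V^+/N$$
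are regular.

Part 1 of Theorem 2.2, applied to $|\mathfrak h|^k$ for every $k$, shows that all past histories are $\prec1$. By part 2, earlier redundant queries lie w.o.p. in the span of the non-redundant ones, so they can be ignored.

We always fix $R$ first and then choose $\delta$ small. The constants $C$ in $N^{C\delta}$ do not depend on $\delta$. A past is *good* if the finitely many estimates about it that we use hold with the factor $N^\delta$. The past is good w.o.p.

#### A.2.1 Structure of the Tilt

Put $B^+=(B,y)$, and let subscripts denote rows of matrices. Then
$$\Pi_{(ij),(i'j')}=1_{j=j'}(P_U)_{ii'}+1_{i=i'}(P_{V^+})_{jj'}-(P_U)_{ii'}(P_{V^+})_{jj'}, \tag{7}$$
with $(P_U)_{ii'}=\varepsilon^2U_i^{\mathsf T}G_U^{-1}U_{i'}$, and likewise for $V^+$. Also,
$$Y_{ij}=\varepsilon\Big(U_i^{\mathsf T}G_U^{-1}H_j+B_i^{+\mathsf T}G_V^{-1}V_j^+-U_i^{\mathsf T}G_U^{-1}\tfrac{H^{\mathsf T}V^+}{N}G_V^{-1}V_j^+\Big). \tag{8}$$
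It follows from (7) that
$$\Pi_{ee'}\prec\varepsilon^2,\qquad \sum_{e'}|\Pi_{ee'}|\prec1. \tag{9}$$

**Lemma A.1.** We have $\Gamma_r=N^{1-r/2}\mathcal P_r$. Here $\mathcal P_r$ is a fixed polynomial in $\varepsilon^2$, in $\kappa_3,\dots,\kappa_{r+2}$, in finitely many regular variables, and in finitely many averages of monomials in $(y,B,U)$. Moreover, $\mathcal P_1$ is proportional to $\kappa_3$.

*Proof.* Apply Wick's formula to (5). Taking the logarithm retains exactly the connected diagrams.

A diagram contributing to $\Gamma_r$ has some number $\nu$ of vertices, with degrees $k_1,\dots,k_\nu\ge3$ satisfying $\sum_l(k_l-2)=r$. Vertex $l$ carries the factor $\kappa_{k_l}$ and a summed position $e_l$. A line contributes $-\Pi_{e_le_{l'}}$, and an unpaired leg contributes $Y_{e_l}$.

Substitute (7) and (8). Every half-line or leg supplies a factor $\varepsilon$, for a total of $\varepsilon^{r+2\nu}$. In addition, each line either identifies two indices or supplies an extra factor $1/N$.

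There are initially $2\nu$ indices. Each of the $\nu-1$ lines of a spanning tree thus either removes a free index or supplies $1/N$. Summing over a free index gives $N$ times an empirical average of a monomial. The term is therefore
$$\varepsilon^{r+2\nu}N^{\nu+1}=N^{1-r/2}$$
times a nonnegative power of $\varepsilon^2$, regular coefficients, and such averages. Column averages are regular. ∎

On a good past and on $\mathfrak B$, each of these averages is at most $N^{C\delta}$. As a function of $z$, it has gradient norm at most $\varepsilon N^{C\delta}$ and Hessian norm at most $\varepsilon^2N^{C\delta}$. Consequently,
$$\|\nabla_z^2\Gamma\|_{\rm op}\le\varepsilon N^{C\delta}\quad\text{on }\mathfrak B. \tag{10}$$

#### A.2.2 The Posterior Law

Let $\Pi_l$ be the projection associated with the first $l$ queries, so that $\Pi_0=0$ and $\Pi_n=\Pi$. Condition on $\tilde x$ and the inputs. By (B1), the increments $(\Pi_l-\Pi_{l-1})g$ are successively standard Gaussian on their ranges.

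The likelihood of the answers given $\tilde x$ is therefore $\phi(Y-\Pi\tilde x)$, where $\phi$ is the density of $N(0,s\Pi)$ on the range of $\Pi$. Averaging over the prior law of $\tilde x$, with $\Pi$ and $Y$ frozen, gives
$$q(Y)=\mathbb E_{\tilde x}\,\phi(Y-\Pi\tilde x).$$

Bayes' formula has two consequences. First, $\mu$ has density on $U^\perp$ proportional to $q(Y^-+z\hat v^{\mathsf T})$. Second, the law of $\tilde x$ given the histories after step $n$ is its prior law weighted by $\phi(Y-\Pi\tilde x)/q(Y)$. Denote expectation under this posterior law by $\mathbb E_Y$.

Let $\partial_e$ be the derivative along the image under $\Pi$ of the matrix unit at $e$. Thus $\partial_eY_{e'}=\Pi_{ee'}$ and $\sum_{e'}\Pi_{ee'}\partial_{e'}=\partial_e$. For a list $E=(e_1,\dots,e_k)$, define
$$\omega(E)=\frac{(-\partial_{e_1})\cdots(-\partial_{e_k})q}{q}(Y),\qquad \gamma=\frac{Y-\Pi\tilde x}{s}=\frac{\Pi g}{\sqrt s}.$$

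**Lemma A.2.** For every fixed $k$,
$$\mathbb E_Y|\gamma_e|^k\prec\varepsilon^k,\qquad \mathbb E_Ye^{4|\gamma_e|/s}\prec1,\qquad \omega(e_1,\dots,e_k)\prec\varepsilon^k.$$

*Proof.* The variable $(\Pi g)_e$ is a sum of conditionally Gaussian increments whose conditional variances add up to $\Pi_{ee}$. Hence, for every real $\lambda$,
$$\mathbb E\exp\big(\lambda(\Pi g)_e-\lambda^2\Pi_{ee}/2\big)=1.$$
By (9), the past-measurable event $\Pi_{ee}\le\varepsilon^2N^\delta$ holds w.o.p. On this event, the identity bounds every $L^r$ norm of $\gamma_e$ by $O(\varepsilon N^\delta)$, and every $L^r$ norm of $e^{4|\gamma_e|/s}$ by a constant. Conditional Jensen and Markov inequalities give the first two claims.

The ratio $(-\partial_{e_1})\cdots(-\partial_{e_k})\phi/\phi$ is a Hermite polynomial. Each of its terms covers the list $E$ by factors $\gamma_e$ and $-\Pi_{ee'}/s$. Its posterior expectation is $\omega(E)$, so (9) and Hölder's inequality give the last claim. ∎

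#### A.2.3 Integration by Parts

**Lemma A.3.** For every list $E=(e_1,\dots,e_k)$ and every $J\ge1$,
$$\begin{aligned}\omega(e,E)={}&Y_e\,\omega(E)-\sum_{l=1}^k\Pi_{ee_l}\,\omega(E\setminus e_l)\\&-\sum_{e'}\Pi_{ee'}\sum_{j=2}^J\frac{\kappa_{j+1}}{j!}\,\omega(e'^{\,j},E)+O_\prec(\varepsilon^{k+J+1}),\end{aligned} \tag{11}$$
where $e'^{\,j}$ denotes $j$ copies of $e'$.

*Proof.* Splitting $Y=\Pi\tilde x+(Y-\Pi\tilde x)$ gives
$$Y_eq=\sum_{e'}\Pi_{ee'}\,\mathbb E_{\tilde x}\big[\tilde x_{e'}\,\phi(Y-\Pi\tilde x)\big]-s\,\partial_eq.$$
Apply $(-\partial_{e_1})\cdots(-\partial_{e_k})$ and divide by $q$. The left side becomes the first line of the right side of (11).

On the right, apply (B2) to $\tilde x_{e'}$, holding the other entries fixed. Differentiation in $\tilde x_{e'}$ acts on $\phi$ as $-\partial_{e'}$. The cumulants of $\tilde x_{e'}$ are those of $x_{e'}$, except that the variance is smaller by $s$.

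The term $j=1$, together with the term coming from $-s\partial_eq$, gives $\sum_{e'}\Pi_{ee'}\omega(e',E)=\omega(e,E)$. Replacing the cumulants by those of $p$, which has mean zero, costs a negligible error by Proposition 2.1 and Lemma A.2.

The remainder in (B2) involves a derivative of $\phi$ of order $k+J+1$, evaluated after moving $\tilde x_{e'}$ by at most $2/s$. This move multiplies $\phi$ by at most $e^{2|\gamma_{e'}|/s}$ and changes each entry of $\gamma$ by $O_\prec(\varepsilon^2)$. After division by $q$, the remainder is thus $O_\prec(\varepsilon^{k+J+1})$, by Lemma A.2 and Cauchy–Schwarz. Sum over $e'$ using (9). ∎

With $k=0$ and $J=1$, we obtain $Y_e\prec\varepsilon$. Since $z=(I-P_U)Y\hat v$, it follows that
$$\max_i|z_i|\prec1. \tag{12}$$

**Lemma A.4.** With $\Gamma=\sum_{r\le R}\Gamma_r$, we have $\partial_e\log q+Y_e-\partial_e\Gamma\prec\varepsilon^{R+2}$.

*Proof.* Let $q_0$ be the standard Gaussian density on the range of $\Pi$. Define the formal series
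$$q_\tau=\exp\Big(\sum_{k\ge3}\frac{\tau^{k-2}\kappa_k}{k!}\sum_e(-\partial_e)^k\Big)q_0.$$
For any polynomial $Q$, we have $Q(-\nabla)q_0/q_0=\mathbb E_\eta Q(Y+\mathrm i\eta)$. So (5) says that $q_\tau=q_0\exp(\sum_r\tau^r\Gamma_r)$.

Let $\omega_r(E)$ be the coefficient of $\tau^r$ in the ratio defining $\omega(E)$, with $q_\tau$ in place of $q$. Set $\omega_r=0$ for $r<0$. We have the identities
$$Y_eq_0=-\partial_eq_0,\qquad [Y_e,(-\partial_{e'})^k]=k\,\Pi_{ee'}(-\partial_{e'})^{k-1}.$$
They show that $q_\tau$ satisfies (11) exactly, with $J=\infty$ and with $\tau^{j-1}\kappa_{j+1}$ in place of $\kappa_{j+1}$. Thus
$$\omega_r(e,E)=Y_e\omega_r(E)-\sum_l\Pi_{ee_l}\omega_r(E\setminus e_l)-\sum_{e'}\Pi_{ee'}\sum_{j\ge2}\frac{\kappa_{j+1}}{j!}\,\omega_{r-j+1}(e'^{\,j},E). \tag{13}$$

We claim that, for all $L\ge0$ and all lists $E$,
$$\omega(E)-\sum_{r<L}\omega_r(E)\prec\varepsilon^{|E|+L}. \tag{14}$$
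Induct first on $L$ and then on $|E|$. The case $L=0$ is Lemma A.2. For $L\ge1$ and the empty list, the difference is zero.

For the list $(e,E)$ with $|E|=k$, subtract the sum of (13) over $r<L$ from (11) with $J=L$. The first two terms involve shorter lists. They contribute $O_\prec(\varepsilon^{k+1+L})$, because $Y_e\prec\varepsilon$ and $\Pi_{ee_l}\prec\varepsilon^2$. In the $j$th remaining term, use (14) at the smaller order $L-j+1$. Its error is
$$\varepsilon^{k+j}\,\varepsilon^{L-j+1}=\varepsilon^{k+1+L},$$
and (9) controls the sum over $e'$. This proves (14).

Finally, take $L=R+1$ and $E=(e)$. We have $\omega(e)=-\partial_e\log q$, while $\omega_0(e)=Y_e$ and $\omega_r(e)=-\partial_e\Gamma_r$ for $r\ge1$. ∎

#### A.2.4 Conclusion of the Proof of Theorem 2.3

Let $\mu_{\mathfrak B}$ be $\mu$ conditioned on $\mathfrak B$. By (12) and Markov's inequality, $\mu(\mathfrak B^c)\prec N^{-K}$ for every $K$.

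The map $z\mapsto z\hat v^{\mathsf T}$ is an isometry, and its image is orthogonal to $Y^-$. Summing the squares in Lemma A.4 over the $Nd$ positions gives, at the actual value of $z$,
$$\Big|\nabla_z\log\frac{d\mu_{\mathfrak B}}{d\mathsf G_\Gamma}\Big|^2\prec N^2\varepsilon^{2R+4}=\varepsilon^{2R}.$$

On a good past, this gradient is bounded by a power of $N$ throughout $\mathfrak B$. Indeed, $\nabla\log q=-\mathbb E_Y\gamma$, the entries of $\tilde x$ are bounded by $1/s$, and $\Gamma$ is a polynomial. The exceptional values of $z$ therefore contribute negligibly, and the same $\prec$ bound holds after integration against $\mu_{\mathfrak B}$.

By (10), the negative log-density of $\mathsf G_\Gamma$ has Hessian at least $I/2$ on the convex set $\mathfrak B\cap U^\perp$. Fact (B3) now gives $d_{\rm TV}(\mu_{\mathfrak B},\mathsf G_\Gamma)\prec\varepsilon^R$. ∎

### A.3 Proof of the Main Result

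#### A.3.1 Reduction to Theorem 2.2

**Lemma A.5.** Suppose $Z\prec1$, each moment of $Z$ is bounded by a power of $N$, and $Z$ has an expansion. For every $R$ there is $K$ with the following property. If $|\nabla^lf(t)|\le\Lambda(1+|t|)^{k_0}$ for all $l\le K$, then (3) holds with error $O(\Lambda\varepsilon^{R+1})$.

*Proof.* Use (6) at order $R+2$, with its associated $\delta$. Multiply $f$ by a smooth cutoff at radius $N^{\delta'}$. This changes both sides of (3) negligibly.

The Fourier transform of the truncated function is $O(\Lambda N^{C\delta'}(1+|u|)^{-K})$. Choose $\delta'$ so that $N^{C\delta'}\le1/\varepsilon$. Choose $K$ large enough that the frequencies $|u|>N^\delta$ contribute $O(\Lambda\varepsilon^{R+1})$. Integrate (6) against this transform and absorb the last two terms into the error. ∎

Thus Theorem 2.2 implies Theorem 1.3. It remains to prove Theorem 2.2 by induction on $n$.

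#### A.3.2 Base Case and Redundant Steps

For $n=0$, the histories are independent, identically distributed on each side, and have all moments. Rosenthal's inequality gives $Z\prec1$. Taylor expansion of the logarithm of the characteristic function gives (6), with $m=0$ and no dependence on $p$. Part 2 is immediate.

Suppose query $n$ is redundant. Then $v=a\cdot V$ almost surely in the effective process. By part 2 at step $n-1$, w.o.p. the identity $v=Va$ holds in every coordinate, so $y=Ba$. The new history is therefore the same tame function of the old one in both the actual and effective processes. Both parts follow.

From now on, query $n$ is non-redundant.

For part 2, consider a null set of new row histories. Since $\sigma>0$, its section in $y$ is Lebesgue-null for almost every effective past history. By induction, this holds w.o.p. for every actual row. Given the past, each $y_i$ has a density, because $\mu\ll\mathsf G$, $\hat\sigma>0$ and $(P_U)_{ii}<1$ w.o.p. This proves part 2.

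#### A.3.3 Expansion Under the Gaussian Law

Let $\varphi$ be a vector of tame functions of the new row history. Define
$$\varphi_i(t)=\varphi(\mathfrak h_i,B_i\cdot\hat a+U_i\cdot\hat a'+\hat\sigma t),\qquad \varphi_i^\circ=\varphi_i-\mathbb E_\zeta\varphi_i(\zeta).$$
Then
$$M(\varphi)=\bar M+\varepsilon Z^\circ,\qquad \bar M=\frac1N\sum_i\mathbb E_\zeta\varphi_i(\zeta),\qquad Z^\circ=\varepsilon\sum_i\varphi_i^\circ(z_i).$$
Column observables are included by setting $\bar M=M$ and $Z^\circ=0$.

Every joint moment of $\varphi_i(\zeta)$ and $U_i\zeta$ is a smooth function of $\hat\vartheta$ near its limit. To see this, integrate in $y$, so that derivatives fall only on a Gaussian density and polynomial factors. The derivatives have locally uniform tame bounds in $\mathfrak h_i$.

Taylor expansion in $\hat\vartheta$ therefore shows that averages over $i$ of these moments, and of the corresponding cumulants, are regular. In particular, $\bar M$ is regular with limit $M_\infty(\varphi)$.

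In the effective process, put $\varphi^\circ=\varphi-\mathbb E_\zeta\varphi$ and
$$\Sigma^\circ=\langle\varphi^\circ,\varphi^\circ\rangle-\langle\varphi^\circ,U\zeta\rangle\langle U,U\rangle^{-1}\langle U\zeta,\varphi^\circ\rangle\succeq0.$$

**Lemma A.6.** Let $\xi=\xi'+\mathrm iu$, where $\xi'$ ranges over a bounded complex set and $u$ is real with $|u|\le N^\delta$. On a good past,
$$\mathbb E_{\mathsf G}\big[1_{\mathfrak B}e^{\xi\cdot Z^\circ}\big]=e^{\xi\cdot\Sigma^\circ\xi/2}\sum_{r\le R}\varepsilon^rS_r(\xi,Z^-)+O(\varepsilon^{R+1}N^{C\delta}), \tag{15}$$
where $S_0=1$ and the $S_r$ are polynomials independent of $p$.

*Proof.* Let $U$ have $\ell$ columns. If $\ell=0$, omit the integrals below.

The measure $\mathsf G$ is the law of independent standard normals conditioned on $\varepsilon U^{\mathsf T}z=0$. Fourier inversion expresses the left side of (15) as
$$\frac{(\det G_U)^{1/2}}{(2\pi)^{\ell/2}}\int_{\mathbb R^\ell}\prod_i\chi_i(\eta)\,d\eta,\qquad \chi_i(\eta)=\mathbb E\big[1_{|\zeta|\le N^\delta}\,e^{\varepsilon\xi\cdot\varphi_i^\circ(\zeta)+\mathrm i\varepsilon\eta\cdot U_i\zeta}\big]. \tag{16}$$
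Integrability is proved below. Inversion is valid at the point $0$ because the conditional expectation is continuous in the conditioning value. Indeed, it is the expectation of a product of bounded functions of single coordinates, each coordinate has a Gaussian density, and translation is continuous in $L^1$.

*A bound on each factor.* Put
$$\Theta_i=\varepsilon u\cdot\varphi_i^\circ(\zeta)+\varepsilon\eta\cdot U_i\zeta,\qquad d_i=1-|\mathbb Ee^{\mathrm i\Theta_i}|.$$
In $L^1$, we have
$$1_{|\zeta|\le N^\delta}\,e^{\varepsilon\xi'\cdot\varphi_i^\circ}=1+\varepsilon\xi'\cdot\varphi_i^\circ+O(\varepsilon^2N^{C\delta}).$$
Since $\varphi_i^\circ$ is centered, Cauchy–Schwarz gives $|\mathbb E\varphi_i^\circ e^{\mathrm i\Theta_i}|\le N^{C\delta}\sqrt{2d_i}$. Hence, for all real $u$ and $\eta$,
$$|\chi_i|\le1-d_i/2+\varepsilon^2N^{C\delta}. \tag{17}$$

*Integrability.* By Cauchy–Binet, some set of $\ell$ rows of $U$ has determinant bounded away from zero in absolute value. Deleting these rows changes $G_U$ by $o(1)$, so there is a second such set, disjoint from the first.

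Each $\chi_i$, as a function of $\varepsilon\eta\cdot U_i$, has bounded $L^2$ norm by Plancherel's theorem. By Cauchy–Schwarz, the absolute product of these $2\ell$ factors has integral $O(N^{\ell/2})$. Using (17) for the other factors, we obtain for any set $\Omega$ and any real $u$
$$\int_\Omega\prod_i|\chi_i|\,d\eta\le CN^{\ell/2}\exp\Big(N^{C\delta}-\tfrac12\inf_{\eta\in\Omega}\sum_id_i\Big). \tag{18}$$

*Large $\eta$.* If $\Theta'$ is an independent copy of $\Theta$, then $1-|\mathbb Ee^{\mathrm i\Theta}|^2=\frac12\mathbb E|e^{\mathrm i\Theta}-e^{\mathrm i\Theta'}|^2$. For $|u|\le N^\delta$, the triangle inequality therefore gives
$$d_i\ge c\min\{\varepsilon^2(\eta\cdot U_i)^2,1\}-\varepsilon^2N^{C\delta}.$$
Since $G_U\succeq cI$ and $|U_i|\le N^{C\delta}$, summation yields
$$\sum_id_i\ge c\min\{|\eta|^2,N^{1-C\delta}\}-N^{C\delta}.$$
By (18), the region $|\eta|>N^{C_1\delta}$ is negligible for a sufficiently large constant $C_1$.

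*Small $\eta$.* In the remaining region, Taylor expansion gives
$$\sum_i\log\chi_i=\sum_{k=2}^{R+2}\varepsilon^{k-2}K_k(\xi,\mathrm i\eta)+O(\varepsilon^{R+1}N^{C\delta}).$$
Here $K_k$ is homogeneous of degree $k$, and its coefficients are averaged cumulants. The truncation of $\zeta$ affects these negligibly, so we may take the coefficients to be regular.

The limit of $K_2$ is $\frac12M_\infty\big((\xi\cdot\varphi^\circ+\mathrm i\eta\cdot U\zeta)^2\big)$, whose real part is bounded above. Factor out its exponential and expand everything else in $\varepsilon$, including $\det G_U$. The resulting Gaussian integrals extend to $\mathbb R^\ell$ with negligible error. They give (15), with the Schur complement $\Sigma^\circ$. ∎

By Cauchy's formula in $\xi'$, (15) may be differentiated. This allows us to insert any fixed polynomial in $Z^\circ$.

#### A.3.4 Inductive Case

Apply Theorem 2.3 at order $R+1$. Enlarge $\varphi$ to include the monomials of Lemma A.1, and write $Z_*^\circ$ for their coordinates of $Z^\circ$.

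Subtract from $\Gamma$ its value when each of these averages is replaced by the corresponding $\bar M$. Call the result $\Gamma^\circ$. The subtracted quantity depends only on the past, so $\mathsf G_\Gamma$ is unchanged.

By Lemma A.1 and Taylor's theorem, on $\mathfrak B$ we have
$$\Gamma^\circ=\beta\cdot Z_*^\circ+\sum_{r=1}^R\varepsilon^r\Gamma_r^\circ(Z_*^\circ,Z^-)+O\big(\varepsilon^{R+1}N^{C\delta}(1+|Z_*^\circ|)^C\big),$$
$$|\Gamma^\circ-\beta\cdot Z_*^\circ|\le\varepsilon N^{C\delta}(1+|Z_*^\circ|^2). \tag{19}$$
The vector $\beta$ is the gradient of $\mathcal P_1$ at the limiting averages. It is deterministic and proportional to $\kappa_3$, and we extend it by zeros to all coordinates of $Z^\circ$. The polynomial $\Gamma_r^\circ$ comes only from $\Gamma_1,\dots,\Gamma_{r+1}$, so it involves only $\kappa_3,\dots,\kappa_{r+3}$.

**Expanding the tilt.** On $\mathfrak B\cap U^\perp$, the function $Z_*^\circ$ is $N^{C\delta}$-Lipschitz in $z$. Lemma A.6 shows that $\mathsf G(\mathfrak B\cap\{|Z_*^\circ|\le C\})\ge1/2$. Gaussian concentration for a Lipschitz extension then gives
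$$\mathbb E_{\mathsf G}\big[1_{\mathfrak B}\exp(N^{-C\delta}|Z_*^\circ|^2)\big]\le C.$$

Together with (19), Lemma A.6 and Hölder's inequality, this yields $\mathbb E_{\mathsf G}[1_{\mathfrak B}e^{2\Gamma^\circ}]\le C$. It also yields the following expansion in $L^1(\mathsf G)$:
$$1_{\mathfrak B}e^{\Gamma^\circ}=1_{\mathfrak B}e^{\beta\cdot Z^\circ}\Big(1+\sum_{r=1}^R\varepsilon^r\tilde\Gamma_r(Z_*^\circ,Z^-)\Big)+O(\varepsilon^{R+1}N^{C\delta}). \tag{20}$$
The polynomials $\tilde\Gamma_r$ involve the same cumulants as $\Gamma_r^\circ$. In particular, the normalizing constant of $\mathsf G_\Gamma$ is $e^{\beta\cdot\Sigma^\circ\beta/2}+o(1)$.

**Concentration.** By Cauchy–Schwarz and Lemma A.6, $Z^\circ$ has bounded exponential moments under $\mathsf G_\Gamma$. The error in Theorem 2.3 can be made smaller than any power of $N$ by increasing $R$. Hence $Z^\circ\prec1$ under the actual law.

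Since $\bar M$ is regular, we also have
$$Z=Z^\circ+\varepsilon^{-1}(\bar M-M_\infty)=Z^\circ+LZ^-+\sum_{r=1}^R\varepsilon^rL_r(Z^-)+O_\prec(\varepsilon^{R+1}), \tag{21}$$
where the matrix $L$ and the polynomials $L_r$ are independent of $p$. Thus $Z\prec1$.

**Characteristic function.** Integrate (20) against $e^{\mathrm iu\cdot Z^\circ}$, using Lemma A.6 and its derivatives at $\xi=\beta+\mathrm iu$. Divide by the same expression at $u=0$, and use (21) and Theorem 2.3. On a good past and for $|u|\le N^\delta$, we get
$$\mathbb E[e^{\mathrm iu\cdot Z}\mid\text{past}]=e^{\mathrm iu\cdot(LZ^-+\Sigma^\circ\beta)-u\cdot\Sigma^\circ u/2}\sum_{r\le R}\varepsilon^rQ_r(\mathrm iu,Z^-)+O(\varepsilon^{R+1}N^{C\delta}).$$
Here $Q_0=1$, and $Q_r$ is a polynomial whose coefficients are polynomials in $\kappa_3,\dots,\kappa_{r+3}$.

Now average over the past. Pasts that are not good contribute negligibly. By induction, Lemma A.5 applies to $Z^-$ and the test functions $t\mapsto e^{\mathrm iu\cdot Lt}Q_r(\mathrm iu,t)$, with $\Lambda=N^{C\delta}$.

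Each resulting Gaussian integral is a polynomial in $\mathrm iu$ times the characteristic function of $LZ_\infty^-$. For small $\delta$, the total error is $o(\varepsilon^R)$. This proves (6), with
$$m=Lm^-+\Sigma^\circ\beta,\qquad \Sigma=L\Sigma^-L^{\mathsf T}+\Sigma^\circ. \tag{22}$$

Asymptotic expansions at fixed $u$ are unique, so the coefficients obtained for different $R$ agree. The stated dependence on $p$ follows from (22), the form of $Q_r$, and the induction hypothesis. This proves Theorems 2.2 and 1.3. ∎

### A.4 Distribution Functions: Proof of Theorem 1.5

If $\Sigma^\circ=0$, then $\varphi$ is almost surely affine in $y$, which forces $\Delta=0$. So under either hypothesis, (22) gives $\Sigma>0$.

We next bound the characteristic function at large frequencies. Let $\Delta(\mathfrak h,y,h)$ denote the second difference of $\varphi(\mathfrak h,\cdot)$ at $y$ with increment $h$. There are constants $A,c,\lambda_0>0$, and a bounded set $\mathcal A$ of histories with positive effective probability, such that
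$$\int_{[-A,A]^2}\big(1-\cos\lambda\Delta(\mathfrak h,y,h)\big)\,dy\,dh\ge c\min\{\lambda^2,1\} \tag{23}$$
for all $\mathfrak h\in\mathcal A$ and $|\lambda|\le\lambda_0$.

In case (a), this follows by restricting the integral to a set where $|\Delta|$ is bounded above and below. In case (b), we may take $\lambda_0=\infty$, by the Riemann–Lebesgue lemma and continuity in $\lambda$. In both cases, countable exhaustion makes the constants uniform on a set of positive probability. By Theorem 2.2, w.o.p. a positive fraction of the rows have $\mathfrak h_i\in\mathcal A$.

For such a row, the law of $B_i\cdot\hat a+U_i\cdot\hat a'+\hat\sigma\zeta$ has density bounded below on $[-2A,2A]$. View the phase $\Theta_i$ of Lemma A.6 as a function of this variable. The term containing $\eta$ is affine, so the second difference of $\Theta_i$ is $\varepsilon u\Delta$. We also have
$$1-|\mathbb Ee^{\mathrm i\Theta_i}|^2=\mathbb E[1-\cos(\Theta_i-\Theta_i')],\qquad 1-\cos(t+t')\le2(1-\cos t)+2(1-\cos t').$$
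Combining these with (23) gives, uniformly in $\eta$,
$$\sum_id_i\ge cN\min\{\varepsilon^2u^2,1\}\qquad\text{for }|u|\le\lambda_0/\varepsilon.$$

Now apply (18) with $\Omega=\mathbb R^\ell$. For a sufficiently large $C_2$, the expectation in (15) is smaller than every power of $N$ when $N^{C_2\delta}\le|u|\le\lambda_0/\varepsilon$. By Cauchy's formula, so are its derivatives in $\xi'$.

The errors in (20) and Theorem 2.3 do not depend on $u$. Since $R$ can be arbitrarily large and $\delta$ arbitrarily small, we conclude that for every $\delta_0>0$ and every $K$,
$$\sup_{N^{\delta_0}\le|u|\le\lambda_0/\varepsilon}|\mathbb Ee^{\mathrm iuZ}|=O(N^{-K}).$$

Finally, apply (B4) to the expansion of order $R+2$. Use the cutoff $\lambda_0/\varepsilon$ in case (a) and $\varepsilon^{-R-1}$ in case (b).

For $|u|\le\varepsilon^{R+2}$, the difference of the two transforms is $O(|u|)$, because $\mathbb E|Z|=O(1)$ and both transforms equal $1$ at zero. For larger $u$, use (6) and the last display. The integral in (B4) is then $O(\varepsilon^{R+2}\log N)$. The cutoff term gives the error stated in each case. ∎

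## B Standard Facts

**(B1) Gaussian conditioning** [Bol14, BM11]. Let $g$ be a standard Gaussian vector. Let $\Pi_0=0\preceq\Pi_1\preceq\cdots$ be orthogonal projections, with $\Pi_l$ determined by $\Pi_1g,\dots,\Pi_{l-1}g$ and by data independent of $g$. Given that information, $(\Pi_l-\Pi_{l-1})g$ is standard Gaussian on the range of $\Pi_l-\Pi_{l-1}$.

**(B2) Cumulant expansion** [KKP96]. If $|\xi|\le A$ and $f$ is smooth, then
$$\Big|\mathbb E\,\xi f(\xi)-\sum_{j=0}^J\frac{\kappa_{j+1}(\xi)}{j!}\,\mathbb Ef^{(j)}(\xi)\Big|\le C_JA^{J+2}\sup_{|t|\le A}|f^{(J+1)}(t)|.$$

**(B3) Pinsker and Bakry–Émery inequalities** [BE85]. Let $\nu$ have density $e^{-W}$ on a convex set, with $\nabla^2W\succeq I/2$. If $\mu$ has a smooth positive density with respect to $\nu$, then
$$2\,d_{\rm TV}(\mu,\nu)^2\le\mathrm{KL}(\mu\|\nu)\le\mathbb E_\mu\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2.$$

**(B4) Esseen's inequality.** Let $F$ be a distribution function. Let $G$ have bounded variation and a bounded derivative, with $G(-\infty)=0$ and $G(\infty)=1$. Write $\hat F,\hat G$ for their Fourier–Stieltjes transforms. For every $A>0$,
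$$\sup|F-G|\le C\int_{-A}^A\frac{|\hat F(u)-\hat G(u)|}{|u|}\,du+\frac{C\sup|G'|}{A}.$$
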